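\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Sc}{\mathbb S}
\newcommand{\D}{\mathscr D}
\newcommand{\Ls}{\mathscr L}
\newcommand{\Vs}{\mathscr V}
\newcommand{\Pc}{\mathcal P}
\newcommand{\M}{\mathcal M}
\newcommand{\Cm}{\mathfrak C}
\newcommand{\one}{\mathbf 1}
\newcommand{\vn}{\vec n}
\newcommand{\va}{\vec a}
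\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Carl}{\mathrm{Carl}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\ave}[1]{\langle #1\rangle}

\begin{document}

\title[The multi-parameter matrix Carleson embedding]{Polylogarithmic Dimensional Growth in the Multi-Parameter Matrix Carleson Embedding Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Carleson embedding theorem of Chang [Ann.\ of Math.\ 1979] holds for measures with values in the $m\times m$ matrices, in any number $k$ of parameters, with a best constant of order between $(\log m)^{2k}$ and $(\log m)^{9k}$. For $k=1$, logarithmic growth is due to Katz [J.\ Fourier Anal.\ Appl.\ 1997] and to Nazarov, Treil, and Volberg [C.\ R.\ Acad.\ Sci.\ Paris 1997]. For $k\geq2$, the available bound came from taking traces and was linear in $m$. We deduce polylogarithmic bounds for full paraproducts with matrix symbols on $L^p$ and for Poisson integrals on products of half-planes. We also obtain matrix versions of the John--Nirenberg inequality and of the $H^1$--BMO duality of Chang and Fefferman [Ann.\ of Math.\ 1980], with constants that grow more slowly than every power of $m$.

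The proof replaces stopping times by decompositions that are chosen separately at each point, with no adaptedness requirement. An entropy estimate, together with the strong maximal inequality near $L^1$, converts these choices into an estimate that uses only the scalar embedding theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Three lines of research meet in the problem studied here:
\begin{enumerate}[\rm(i)]
\item\label{t1} Carleson embeddings, and the paraproducts and BMO spaces that they govern;
\item\label{t2} matrix-valued harmonic analysis, and its dependence on the size of the matrices;
\item\label{t3} harmonic analysis in several parameters.
\end{enumerate}
We begin with the earlier work on each pair of them.

\subsubsection*{Matrix Carleson embeddings: \eqref{t1} and \eqref{t2}}
Nazarov, Treil, and Volberg \cite{NTV} showed that the Carleson embedding theorem is false for operator-valued measures. For $m\times m$ matrices, the squared norm of the embedding is at most of order $(\log m)^2$, by \cite{Katz,NTV}, and this order is attained \cite{Gold,NPTV}. Such estimates underlie Petermichl's logarithmic bound for Hankel operators with matrix symbols \cite{Pet} and the comparison of operator-valued BMO spaces by Blasco and Pott \cite{BP}. The same matrix Carleson condition describes the dual of the noncommutative column Hardy space \cite{Mei,PX}.

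\subsubsection*{Carleson embeddings on product domains: \eqref{t1} and \eqref{t3}}
By Carleson's example \cite{Car}, a packing condition on rectangles does not give an embedding theorem in two parameters. Chang \cite{Chang} proved that the corresponding condition on all open sets does, and Chang and R.~Fefferman \cite{CF} used it to identify the dual of the product Hardy space.

\subsubsection*{Matrices in several parameters: \eqref{t2} and \eqref{t3}}
Matrix weights on product domains were studied in \cite{DKPS,Vuo}. Bu, Chen, Hyt\"onen, Yang, and Yuan \cite{BCHYY} have built a theory of function spaces over such weights, in which Carleson embeddings with open sets are the main tool \cite[Section 4]{BCHYY}. The matrices enter those embeddings through their norms, and the size $m$ is held fixed. Mena \cite{Mena} estimated bi-parameter paraproducts with matrix symbols by powers of $m$. In \cite[Section 2.1]{Mena} he raised the problem of logarithmic bounds and named the lack of a suitable embedding theorem as an obstacle. He also suggested that three of the paraproducts should admit a bound of order $(\log m)^2$ by martingale methods. No proof is given there, and we know of none elsewhere.

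\subsection{Scope of the paper}

Let $\D$ be the family of dyadic rectangles of $\R^{\vn}=\R^{n_1}\times\cdots\times\R^{n_k}$. For a family $A=\{A_R\}_{R\in\D}$ of positive semidefinite $m\times m$ matrices, let $\|A\|_{\Carl}$ be the least constant such that
\begin{equation}\label{carl}
\sum_{R\subset\Omega}A_R\leq\|A\|_{\Carl}\,|\Omega|\,I_m
\end{equation}
for every open set $\Omega$ of finite measure. Let $\Cm_{\vn}(m)$ be the least constant such that
\begin{equation}\label{emb}
\sum_{R\in\D}\big(A_R\ave{f}_R,\ave{f}_R\big)\leq\Cm_{\vn}(m)\,\|A\|_{\Carl}\,\|f\|_{L^2}^2
\end{equation}
for all such $A$ and all $f\in L^2(\R^{\vn};\C^m)$. Condition \eqref{carl} results from testing the left side of \eqref{emb} on the functions $\one_\Omega e$ with $e\in\C^m$. Chang's theorem, applied to $\tr A_R$, gives $\Cm_{\vn}(m)\lesssim m$. To our knowledge, no better bound has been proved for any $k\geq2$. Our main result is the following.

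\begin{theorem}\label{main}
For every $k\geq1$, there are constants $c_k,C_k>0$ such that, for all $\vn$ and all $m\geq3$,
\[
c_k(\log m)^{2k}\leq\Cm_{\vn}(m)\leq C_k(\log m)^{9k}.
\]
\end{theorem}

The lower bound is a tensor product of known one-parameter examples, and the content of the theorem is the upper bound. It carries over to full paraproducts on $L^p$ (Corollary \ref{para}) and to Poisson integrals (Corollary \ref{poisson}).

It also yields matrix versions of two other basic theorems of the product theory. For families $b=\{b_R\}$ and $t=\{t_R\}$ of $m\times m$ matrices, thought of as Haar or wavelet coefficients, put
\[
\|b\|_{\BMO}:=\|\{b_R^*b_R\}\|_{\Carl}^{1/2},\qquad
\|t\|_{H^1}:=\int_{\R^{\vn}}\tr\Big[\Big(\sum_R t_R^*t_R\frac{\one_R}{|R|}\Big)^{1/2}\Big].
\]
These are the product analogues of the column norms of \cite{Mei,PX}.

\begin{theorem}\label{bmo}
For $m\geq3$, let $\Lambda:=\exp\big(C_k\sqrt{\log m\,\log\log m}\big)$, where $C_k$ is large enough.
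\begin{enumerate}[\rm(i)]
\item\label{JN} For all $A$ and $\Omega$ as in \eqref{carl},
\[
\int_{\Omega}\Big\|\sum_{R\subset\Omega}A_R\frac{\one_R(x)}{|R|}\Big\|_{\mathrm{op}}dx\leq\Lambda\,\|A\|_{\Carl}\,|\Omega|.
\]
\item\label{dual} For all $b$, with the supremum taken over finitely nonzero families $t$,
\[
\|b\|_{\BMO}\leq\sup_{\|t\|_{H^1}\leq1}\Big|\sum_R\tr(b_R^*t_R)\Big|\leq\Lambda\,\|b\|_{\BMO}.
\]
\end{enumerate}
\end{theorem}

Two questions remain open for $k\geq2$: the exact exponent in Theorem \ref{main}, and whether $\Lambda$ can be replaced by a power of $\log m$.

\subsection{Outline of the contents and methods}

In one parameter, stopping times split each average $\ave{f}_R$ into about $\log m$ martingale increments. Each increment is constant on a dyadic cube, where \eqref{carl} can be applied to it. In several parameters, an argument that tests only on rectangles would contradict Carleson's example.

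We therefore give up adaptedness. At each point $x$ we choose a list of mixed increments of the martingale generated by $f$, so that every $\ave{f}_R$ with $R\ni x$ is nearly a sum of about $(\log m)^k$ entries. The total energy of the list is controlled by an inequality of L\'epingle type, which we prove in Section \ref{sec:var} after some reductions in Section \ref{sec:model}.

Different points of $R$ may decompose $\ave{f}_R$ in unrelated ways. However, all the vectors that they use are determined by $R$, and up to a small error there are only $m^{O(1)}$ of them. Those that occur on a fraction less than $m^{-O(1)}$ of $R$ are then negligible. For the others, the scalar embedding theorem in $L^p$ with $p-1\sim1/\log m$ serves in place of the false one in $L^1$. This is carried out in Section \ref{sec:emb}.

Section \ref{sec:app} treats paraproducts and Poisson integrals. In Section \ref{sec:bmo} we combine Theorem \ref{main} with the noncommutative Doob inequality to prove Theorem \ref{bmo}.

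\subsection{Notation}

We always assume that $m\geq3$. The inner product and norm of $\C^m$ are $(\cdot,\cdot)$ and $|\cdot|$, and $\ave{f}_E$ is the average of $f$ over $E$. Inequalities between matrices refer to their quadratic forms. The dyadic strong maximal operator is denoted by $\M$; by Doob's inequality in each variable, its norm on $L^p$ is at most $(p')^k$. A \emph{dyadic set of integers} is a set $(u2^s,(u+1)2^s]\cap\Z$ with integers $u,s\geq0$. Implicit constants depend only on the number of parameters, unless we say otherwise.

\section{The scalar embedding and a finite model}\label{sec:model}

This short section recalls the scalar theorem and removes the dependence on $\vn$. By outer regularity, \eqref{carl} holds for all measurable sets once it holds for open ones. It is equivalent to
\begin{equation}\label{families}
\sum_{R\in\mathscr U}A_R\leq\|A\|_{\Carl}\Big|\bigcup_{R\in\mathscr U}R\Big|\,I_m
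\quad\text{for all finite }\mathscr U\subset\D.
\end{equation}
The next lemma is the dyadic form of Chang's theorem \cite{Chang}.

\begin{lemma}\label{scalar}
Suppose that $\alpha_R\geq0$ and $\sum_{R\subset\Omega}\alpha_R\leq C_0|\Omega|$ for all measurable $\Omega$. Then, for $1<p<\infty$ and $g\geq0$,
\[
\sum_R\alpha_R\ave{g}_R^p\leq C_0(p')^{kp}\|g\|_{L^p}^p.
\]
\end{lemma}

\begin{proof}
If $\ave{g}_R>\lambda$, then $R\subset\{\M g>\lambda\}$. Hence the sum is at most $C_0\|\M g\|_{L^p}^p$.
\end{proof}

In the \emph{finite model} of depth $\ell$, the underlying space is $[0,1)^k$. The rectangles are products of dyadic intervals of length at least $2^{-\ell}$, and functions are constant on the dyadic cubes of side $2^{-\ell}$.

It suffices to prove the upper bound in Theorem \ref{main} in this model, uniformly in $\ell$. Indeed, we may assume that only finitely many $A_R$ are nonzero. These rectangles lie in finitely many disjoint dyadic rectangles $Q_1\times\cdots\times Q_k$, which can be treated separately. Interleaving binary digits identifies $Q_i$, with normalised measure, with $[0,1)$, and sends its dyadic subcubes to dyadic intervals. This preserves \eqref{families}. Finally, we replace $f$ by its conditional expectation at a fine enough scale. The same reduction applies to any product of translated and dilated dyadic systems.

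In the model, let $\Sc:=\{0,\ldots,\ell\}$. For $a\in\Sc$, let $\E_a^i$ be the averaging over dyadic intervals of length $2^{-a}$ in the variable $x_i$, and let $\E^i_{-1}:=0$. For $\va\in\Sc^k$, put
\[
\E_{\va}:=\prod_{i=1}^k\E^i_{a_i},\qquad
\Delta_{\va}:=\prod_{i=1}^k\big(\E^i_{a_i}-\E^i_{a_i-1}\big).
\]

\section{Variation of multi-parameter martingales}\label{sec:var}

Here we estimate the mixed increments of $\E_{\va}f(x)$ over families of boxes of scales that may depend on $x$ in any way. Subsections \ref{ss:charges} and \ref{ss:ave} are deterministic. Subsection \ref{ss:mart} adds one martingale parameter, and Subsection \ref{ss:ind} completes an induction on $k$.

\subsection{Charges and grids}\label{ss:charges}

\begin{definition}
A \emph{box} in $\Sc^r$ is a product of $r$ intervals of integers, called its \emph{sides}. A \emph{charge} is a map $\mu:\Sc^r\to\C^m$, and $\mu(C):=\sum_{\va\in C}\mu(\va)$. For $1\leq N\leq\infty$, let
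\[
\|\mu\|_{(N)}:=\sup\Big(\sum_l|\mu(C_l)|^2\Big)^{1/2},
\]
where the supremum is over families of at most $N$ pairwise disjoint boxes. For a function $f$ in the finite model, let $\mu_{f,x}$ be the charge $\va\mapsto\Delta_{\va}f(x)$ on $\Sc^k$, and let
\[
V_Nf(x):=\|\mu_{f,x}\|_{(N)}.
\]
\end{definition}

We allow $r=0$, where a charge is a vector, there is a single box, and all these norms equal $|\cdot|$. The goal of this section is the following estimate. For $k=1$, it is a weak form of L\'epingle's inequality \cite{Lep}.

\begin{proposition}\label{var}
For all $N\geq2$, we have $\|V_Nf\|_{L^2}\lesssim(\log N)^{3k}\|f\|_{L^2}$, uniformly in $m$ and $\ell$.
\end{proposition}

\begin{definition}
A \emph{grid} $\Pc=(\Pc^1,\ldots,\Pc^r)$ consists of $r$ partitions of $\Sc$ into intervals. It has \emph{size at most} $M$ if each partition has at most $M$ members. A \emph{$\Pc$-box} is a box whose $i$-th side is a union of members of $\Pc^i$, for every $i$. We define $\|\mu\|_{\Pc}$ like $\|\mu\|_{(\infty)}$, but using only $\Pc$-boxes.

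We say that $\Pc$ \emph{$\delta$-resolves} $\mu$ if $|\mu(C)|\leq\delta$ whenever, for some $i$, the $i$-th side of the box $C$ is contained in a member of $\Pc^i$ that has more than one element.
\end{definition}

If $\Pc$ has size at most $M$, there are at most $M^{2r}$ nonempty $\Pc$-boxes, and $\|\mu\|_{\Pc}\leq\|\mu\|_{(M^r)}$.

\begin{lemma}\label{resolve}
Let $\mu$ be a charge on $\Sc^r$.
\begin{enumerate}[\rm(i)]
\item\label{res1} If $q$ is a positive integer and $\|\mu\|_{(q^2)}\leq\lambda$, then some grid of size at most $2q^2$ $(\lambda/q)$-resolves $\mu$.
\item\label{res2} If $\Pc$ $\delta$-resolves $\mu$, and $C^\circ$ is the largest (possibly empty) $\Pc$-box in a box $C$, then $|\mu(C)-\mu(C^\circ)|\leq2r\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
\eqref{res1}: Fix $i$ and start with $s=0$. Let $b$ be the least integer such that some box $C$ with $i$-th side in $[s,b]$ has $|\mu(C)|>\lambda/q$. Put $[s,b-1]$, if it is nonempty, and $\{b\}$ into $\Pc^i$, and continue from $s=b+1$. When there is no such $b$, put the remaining interval into $\Pc^i$. The boxes found along the way are disjoint, so there are fewer than $q^2$ of them.

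\eqref{res2}: Shrink the sides of $C$ one at a time. The $i$-th step removes at most two boxes, and the $i$-th side of each is a proper subset of a member of $\Pc^i$.
\end{proof}

\subsection{Averaging along a sequence of grids}\label{ss:ave}

The preceding definitions make sense on any product of finite intervals of integers. For a grid $\Pc$, let $E^i$ average a charge over the members of $\Pc^i$ in the $i$-th variable, and let $P:=E^1\cdots E^r$.

Choose a uniformly random point in each member of $\Pc^i$, and map the whole member to this point. The resulting map is nondecreasing, and $E^i\mu$ is the expected push-forward of $\mu$ under it. Preimages of disjoint boxes under such maps are disjoint boxes. If we do this in every variable, they are $\Pc$-boxes. Therefore
\begin{equation}\label{contract}
\|E^i\mu\|_{(N)}\leq\|\mu\|_{(N)},\qquad\|P\mu\|_{(\infty)}\leq\|\mu\|_{\Pc}.
\end{equation}

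\begin{lemma}\label{square}
Consider a product of $r$ intervals, each with at most $M\geq2$ elements. Let $P_0,\ldots,P_J$ be the averaging operators of successively finer grids on it. Then
\[
\sum_{j=1}^J\|(P_j-P_{j-1})\mu\|_{(\infty)}^2\lesssim\log M\,\|\mu\|_{(\infty)}^2.
\]
\end{lemma}

\begin{proof}
Write $\|\cdot\|$ for $\|\cdot\|_{(\infty)}$. The operator $P_j-P_{j-1}$ is the sum over $i$ of $E_j^i-E_{j-1}^i$ followed by averages in the other variables. By \eqref{contract} and symmetry, it suffices to treat $D_j:=E_j^1-E_{j-1}^1$. For a set $S$, let $\one_S\mu$ be the restriction of $\mu$ to the points whose first coordinate is in $S$. For pairwise disjoint intervals $I$, the definition of the norm gives
\begin{equation}\label{super}
\sum_I\|\one_I\mu\|^2\leq\|\mu\|^2.
\end{equation}

For $I\in\Pc_{j-1}^1$, the charge $D_j(\one_I\mu)$ is supported over $I$, and its sum in the first variable vanishes. It therefore gives zero mass to any box whose first side contains $I$ or misses $I$. For a given box, this leaves at most two intervals $I$. Hence
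\begin{equation}\label{two}
\|D_j\mu\|^2\leq2\sum_{I\in\Pc^1_{j-1}}\|D_j(\one_I\mu)\|^2.
\end{equation}

Call $\lfloor\log_2\#I\rfloor$ the \emph{class} of $I$. For a pair $(j,I)$ with $I\in\Pc^1_{j-1}$, at most one member of $\Pc^1_j$ inside $I$ has the class of $I$. Denote it by $I'$, with $I':=\varnothing$ if there is none, and put $\beta:=\#(I\setminus I')/\#I$. If $I'\neq\varnothing$, then $D_j(\one_{I'}\mu)$ is the tensor product of the function $\one_{I'}/\#I'-\one_I/\#I$ with the sum of $\one_{I'}\mu$ in the first variable. This function has $\ell^1$ norm $2\beta$, so $\|D_j(\one_{I'}\mu)\|\leq2\beta\|\one_{I'}\mu\|$. Since $D_j$ has norm at most $2$ and $\beta\leq1$, we obtain
\begin{equation}\label{heavy}
\|D_j(\one_I\mu)\|^2\leq8\|\one_{I\setminus I'}\mu\|^2+8\beta\|\one_{I'}\mu\|^2.
\end{equation}

Fix a class. The maximal intervals $I_0$ of this class in $\bigcup_j\Pc^1_j$ are disjoint. The pairs $(j,I)$ of this class with $I\subset I_0$ form a single decreasing chain, so the corresponding sets $I\setminus I'$ are disjoint. Each is a union of at most two intervals, and $\#I\geq\#I_0/2$. Along the chain we thus have
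\[
\sum\|\one_{I\setminus I'}\mu\|^2\leq2\|\one_{I_0}\mu\|^2,\qquad\sum\beta\leq2.
\]
By \eqref{super}, the sum of \eqref{heavy} over the whole class is at most $32\|\mu\|^2$. There are at most $1+\log_2M$ classes, and \eqref{two} completes the proof.
\end{proof}

In the next lemma, each increment is controlled only on the grid that is present when the increment starts. The conclusion controls it on arbitrary boxes.

\begin{lemma}\label{det}
Let $M\geq2$ and $1\leq J,N\leq M$. Let $\Pc_0,\ldots,\Pc_J$ be successively finer grids on $\Sc^r$ of size at most $M$, and suppose that $\Pc_j$ $\delta$-resolves a charge $\mu_j$. Assume that, for some numbers $0\leq t_0\leq\cdots\leq t_J\leq T$,
\[
\|\mu_J\|_{\Pc_J}^2\leq T,\qquad\|\mu_v-\mu_u\|_{\Pc_u}^2\leq t_v-t_u\quad(0\leq u<v\leq J).
\]
Then
\[
\Big(\sum_{j=1}^J\|\mu_j-\mu_{j-1}\|_{(N)}^2\Big)^{1/2}\leq C_r(\log M)^{3/2}\,T^{1/2}+8r\delta\sqrt{JN}.
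\]
\end{lemma}

\begin{proof}
The case $r=0$ is immediate, so let $r\geq1$. The norms on the left are attained on at most $JN$ boxes in all. Refine $\Pc_J$ to a grid of size at most $3M^2$ for which all these are grid boxes, and collapse each of its intervals to a point. This changes neither the hypotheses nor the left side. We may therefore work on a product of intervals with at most $3M^2$ elements each. Let $P_j$ be the averaging operator of $\Pc_j$ there, and let $D_j:=P_j-P_{j-1}$.

The $i$-th side of a box meets at most two members of $\Pc_j^i$ without containing them. These are not singletons, so each contributes at most $2\delta$ to the mass of the box under $\mu_j-E_j^i\mu_j$. The other members contribute nothing. Telescoping in $i$ and using \eqref{contract}, we get
\[
\|\mu_j-P_j\mu_j\|_{(1)}\leq4r\delta.
\]
Replacing each $\mu_j$ by $P_j\mu_j$ thus changes the left side by at most $8r\delta\sqrt{JN}$. Now
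\[
P_j\mu_j-P_{j-1}\mu_{j-1}=P_{j-1}(\mu_j-\mu_{j-1})+D_jP_J\mu_J-D_j(\mu_J-\mu_j).
\]
We sum the squares of the norms $\|\cdot\|_{(\infty)}$ of these three terms over $j$. By \eqref{contract}, the first gives at most $T$. By Lemma \ref{square} and \eqref{contract}, the second gives $O(T\log M)$.

For the third we use the Rademacher--Menshov decomposition. By repeating the last charge, grid, and number $t_J$, we may assume that $J\leq2M$ is a power of two. Each $(j,J]$ is a disjoint union of $O(\log M)$ dyadic sets $(u,v]$, and $D_j=D_jP_u$ for $u\geq j$. Hence
\begin{align*}
\sum_j\|D_j(\mu_J-\mu_j)\|_{(\infty)}^2
&\lesssim\log M\sum_{(u,v]}\sum_j\|D_jP_u(\mu_v-\mu_u)\|_{(\infty)}^2\\
&\lesssim(\log M)^2\sum_{(u,v]}(t_v-t_u)\lesssim(\log M)^3\,T,
\end{align*}
where $(u,v]$ runs over the dyadic subsets of $(0,J]$, and the second step used Lemma \ref{square} and \eqref{contract}.
\end{proof}

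\subsection{Martingales with values in charges}\label{ss:mart}

All martingales in this subsection are dyadic martingales on $[0,1)$. We write $dZ_a:=Z_a-Z_{a-1}$ and $[Z]_a:=\sum_{b\leq a}|dZ_b|^2$. The following inequality is known \cite{Pin}; we include the short proof.

\begin{lemma}\label{tail}
Let $Z$ be a $\C^m$-valued martingale starting at $0$, and let $K,v>0$. The probability that $|Z_a|^2>2Kv$ and $[Z]_a\leq v$ for some $a$ is at most $2e^{-K}$.
\end{lemma}

\begin{proof}
Since $s\mapsto\cosh\sqrt s$ is convex, all $y,z\in\C^m$ satisfy
\[
\tfrac12\big(\cosh|y+z|+\cosh|y-z|\big)\leq\cosh|y|\cosh|z|\leq e^{|z|^2/2}\cosh|y|.
\]
Thus $\cosh(\theta|Z_a|)e^{-\theta^2[Z]_a/2}$ is a positive supermartingale starting at $1$. Apply its maximal inequality with $\theta=\sqrt{2K/v}$.
\end{proof}

\begin{lemma}\label{onepar}
For each $r\geq0$, there is a positive integer $c$ with the following property. Let $(\gamma_a)_{a\in\Sc}$ be a martingale with values in the charges on $\Sc^r$, with $\gamma_0=0$. For $N\geq2$, put
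\begin{align*}
U&:=\sup_{a_0\leq\cdots\leq a_N}\Big(\sum_{l=1}^N\|\gamma_{a_l}-\gamma_{a_{l-1}}\|_{(N)}^2\Big)^{1/2},\\
\Theta&:=\max\Big\{\sup_a\|\gamma_a\|_{(N^c)},\ \Big(\sum_a\|d\gamma_a\|_{(N^c)}^2\Big)^{1/2}\Big\}.
\end{align*}
Then $\|U\|_{L^2}\lesssim(\log N)^2\|\Theta\|_{L^2}$.
\end{lemma}

\begin{proof}
Since $U$ increases with $N$, we may assume that $N$ is large in terms of $r$, at the cost of increasing $c$ afterwards. Put
\[
J:=N^3,\qquad M:=N^8,\qquad c:=8(r+1),\qquad\eta:=(JM^r)^{-1}.
\]
We will prove that
\begin{equation}\label{good}
\big|\{U>C_r(\log N)^2,\ \Theta\leq1\}\big|\leq N^{-2}\,\big|\{\Theta>1/N\}\big|.
\end{equation}
The lemma follows by applying this to $\gamma/\lambda$ and integrating against $\lambda\,d\lambda$.

\emph{Step 1: stopping times and grids.} Let $\tau_0:=0$, and let $\tau_j$ be the first $a>\tau_{j-1}$ with $\|\gamma_a-\gamma_{\tau_{j-1}}\|_{(1)}>1/N$, or $\infty$ if there is none. Where $\tau_j<\infty$, put $\mu_j:=\gamma_{\tau_j}$.

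Let $\Pc_0$ be the trivial grid, and let $1\leq j\leq J$ with $\tau_j<\infty$. If $\|\mu_j\|_{(N^c)}\leq1$, the procedure of Lemma \ref{resolve}\eqref{res1} gives a grid of size at most $2N^4$ that $N^{-2}$-resolves $\mu_j$. Let $\Pc_j$ be its common refinement with $\Pc_{j-1}$. Otherwise, let $\Pc_j:=\Pc_{j-1}$. Then $\Pc_j$ has size at most $M$ and is determined at time $\tau_j$.

\emph{Step 2: increments on boxes already known.} For $1\leq j\leq J$ with $\tau_j<\infty$, and for a $\Pc_j$-box $C$, let $Z_a:=(\gamma_a-\mu_j)(C)$ for $a\geq\tau_j$. Conditionally on the information at time $\tau_j$, this is a martingale starting at $0$. Let $F$ be the event that $|Z_a|^2>2Kv$ and $[Z]_a\leq v$ for some $j$, $C$, $a$, and some $v\in\{\eta,2\eta,\ldots,1\}$. By Lemma \ref{tail}, if $K$ is a large enough multiple of $\log N$, then
\[
|F|\leq2e^{-K}JM^{2r}\eta^{-1}\,|\{\tau_1<\infty\}|\leq N^{-2}\,|\{\Theta>1/N\}|.
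\]

From now on, fix a point outside $F$ where $\Theta\leq1$. There $[Z]_a\leq1$, so $|Z_a|^2\leq2K([Z]_a+\eta)$ for all $j$, $C$, and $a$. Sum this over a family of disjoint $\Pc_j$-boxes, which has at most $M^r$ members. For $1\leq j<j'\leq J$ with $\tau_{j'}<\infty$, we get
\[
\|\mu_{j'}-\mu_j\|_{\Pc_j}^2\leq t_{j'}-t_j,\qquad
t_j:=2K\Big(\sum_{a\leq\tau_j}\|d\gamma_a\|_{(N^c)}^2+\frac jJ\Big)\leq4K.
\]
Also, $\|\mu_j\|_{\Pc_j}\leq1$, and $\Pc_j$ $N^{-2}$-resolves $\mu_j$. Lemma \ref{det} therefore applies to every subsequence $1\leq j_0<\cdots<j_q\leq J$ with $\tau_{j_q}<\infty$. For $1\leq n\leq N$, it gives
\begin{equation}\label{subseq}
\Big(\sum_{l=1}^q\|\mu_{j_l}-\mu_{j_{l-1}}\|_{(n)}^2\Big)^{1/2}\leq C_r(\log N)^2+8rN^{-2}\sqrt{qn}.
\end{equation}

\emph{Step 3: conclusion.} If $\tau_J<\infty$, then \eqref{subseq} with $n=1$ and $q=J-1$ yields
\[
N^{-1}\sqrt{N^3-1}\leq C_r(\log N)^2+8rN^{-1/2},
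\]
which is false for large $N$. So $\tau_J=\infty$.

Given $a_0\leq\cdots\leq a_N$, replace each $\gamma_{a_l}$ by the $\mu_j$ with $\tau_j\leq a_l<\tau_{j+1}$. The error is at most $1/N$ in $\|\cdot\|_{(1)}$, and hence at most $N^{-1/2}$ in $\|\cdot\|_{(N)}$. The expression defining $U$ thus changes by at most $2$. Repeated indices $j$ contribute nothing, and the increment that leaves $\mu_0=0$ contributes at most $1$. The remaining increments are bounded by \eqref{subseq} with $q\leq n=N$. This proves \eqref{good}.
\end{proof}

\subsection{Induction on the number of parameters}\label{ss:ind}

\begin{proof}[Proof of Proposition \ref{var}]
The case $k=0$ is trivial. Let $k\geq1$, write $x=(x_1,x')$, and fix $x'$. Let $\gamma_a(x_1)$ be the charge on $\Sc^{k-1}$ associated with the function $((\E_a^1-\E_0^1)f)(x_1,\cdot)$ at the point $x'$. This is a martingale in $x_1$ with $\gamma_0=0$, and
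\[
\mu_{f,x}\big((s,t]\times C'\big)=(\gamma_t-\gamma_s)(C'),\qquad0\leq s\leq t\leq\ell.
\]
Let $N'\in[2N,4N)$ be a power of two, and let $U$ and $\Theta$ be as in Lemma \ref{onepar}, with $N'$ in place of $N$.

Consider $N$ disjoint boxes in $\Sc^k$. Their parts in $\{0\}\times\Sc^{k-1}$ are controlled by $V_N(\E_0^1f)(x')$, computed in $k-1$ variables. Write the other parts as $(s_l,t_l]\times C_l'$, and list all the endpoints, with repetitions as needed, as $a_0\leq\cdots\leq a_{N'}$. Each $(s_l,t_l]$ is a disjoint union of $O(\log N)$ intervals $(a_u,a_v]$ with $(u,v]$ dyadic. The boxes $C_l'$ that use a given nonempty $(a_u,a_v]$ are disjoint, and the dyadic sets have $O(\log N)$ different lengths. By the Cauchy--Schwarz inequality,
\[
V_Nf(x)\lesssim V_N(\E_0^1f)(x')+\log N\cdot U(x).
\]
Lemma \ref{onepar} and Doob's inequality give
\[
\int U^2\,dx_1\lesssim(\log N)^4\int\Big(\|\gamma_\ell\|_{(N'^c)}^2+\sum_a\|d\gamma_a\|_{(N'^c)}^2\Big)dx_1.
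\]
We integrate in $x'$ and apply the induction hypothesis for each fixed $x_1$. This yields
\[
\|U\|_{L^2}^2\lesssim(\log N)^{4+6(k-1)}\Big(\|f-\E^1_0f\|_{L^2}^2+\sum_{a\geq1}\|(\E_a^1-\E_{a-1}^1)f\|_{L^2}^2\Big).
\]
The last bracket is at most $2\|f\|_{L^2}^2$, and the proposition follows.
\end{proof}

\section{The matrix Carleson embedding}\label{sec:emb}

We prove the upper bound of Theorem \ref{main} in Subsection \ref{ss:upper} and the lower bound in Subsection \ref{ss:lower}.

\subsection{The upper bound}\label{ss:upper}

To count nearby vectors as one, we use a measure on $\C^m$. Identify $\C^m$ with $\R^d$, where $d:=2m$, and let
\[
B(v):=\{z:|z-v|\leq|v|/d\},\qquad v\neq0.
\]
The measure $|z|^{-d}\,dz$ is invariant under rotations and dilations. Let $\omega$ be its multiple for which $\omega(B(v))=1$ for all $v\neq0$.

\begin{lemma}\label{balls}
For every $w\in\C^m$, the union of the balls $B(v)$ with $|v-w|\leq|v|/d^2$ is contained in a set whose $\omega$-measure is bounded by an absolute constant.
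\end{lemma}

\begin{proof}
We may assume that $w\neq0$. The vectors in question satisfy $|v|\leq|w|/(1-d^{-2})$, so the union lies in the ball $|z-w|\leq|w|/(d-1)$. This ball has $(d/(d-1))^d$ times the volume of $B(w)$, and $|z|^{-d}\sim|w|^{-d}$ on it, with absolute constants.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{main}]
We work in the finite model, with $\|A\|_{\Carl}=1$. Put
\[
\rho_R(v):=(A_Rv,v)^{1/2},\qquad\alpha_R:=\tr A_R.
\]
Then $\rho_R$ is a seminorm with $\rho_R(v)^2\leq\alpha_R|v|^2$, and
\begin{equation}\label{tests}
\sum_{R\subset\Omega}\rho_R(z)^2\leq|z|^2|\Omega|\quad(z\in\C^m),\qquad\sum_{R\subset\Omega}\alpha_R\leq m|\Omega|.
\end{equation}
Set
\[
M:=2m^2,\qquad L:=(1+\log_2M)^k,\qquad q:=2kmd^2,\qquad N:=\max\{M^k,q^2\},
\]
and let $W:=V_Nf$. By Proposition \ref{var},
\begin{equation}\label{W}
\|W\|_{L^2}^2\lesssim(\log m)^{6k}\|f\|_{L^2}^2.
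\end{equation}
Below, $\kappa$ is a sufficiently large constant that depends only on $k$.

\emph{Step 1: a list at each point.} By Lemma \ref{resolve}\eqref{res1}, there is a grid $\Pc(x)$ of size at most $M$ that $(W(x)/m)$-resolves $\mu_{f,x}$. Number the members of each $\Pc^i(x)$ from left to right by $1,2,\ldots$. Let $\Ls(x)$ consist of the $\Pc(x)$-boxes each of whose sides corresponds to a dyadic set of these numbers. Sorting by the lengths of the dyadic sets splits $\Ls(x)$ into at most $L$ families, each consisting of at most $M^k$ disjoint boxes. Thus
\[
\#\Ls(x)\leq m^\kappa,\qquad\sum_{C\in\Ls(x)}|\mu_{f,x}(C)|^2\leq L\,W(x)^2.
\]
For $z\in\C^m$, define
\[
n_z(x):=\#\big\{C\in\Ls(x):\ \mu_{f,x}(C)\neq0,\ z\in B(\mu_{f,x}(C))\big\}.
\]
Since $|z|\leq2|v|$ on $B(v)$, we have
\begin{equation}\label{nz}
0\leq n_z\leq m^\kappa,\qquad\int|z|^2\,n_z(x)\,d\omega(z)\leq4L\,W(x)^2.
\end{equation}

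Let $R$ have side lengths $2^{-a_1},\ldots,2^{-a_k}$, and let $C_R:=\prod_i\{0,\ldots,a_i\}$. For $x\in R$, we have $\ave{f}_R=\mu_{f,x}(C_R)$. The largest $\Pc(x)$-box in $C_R$ is a product of initial segments. It is therefore the disjoint union of a family $\Ls_R(x)\subset\Ls(x)$ of at most $L$ boxes. By Lemma \ref{resolve}\eqref{res2},
\begin{equation}\label{decomp}
\Big|\ave{f}_R-\sum_{C\in\Ls_R(x)}\mu_{f,x}(C)\Big|\leq\frac{2kW(x)}m,\qquad x\in R.
\end{equation}

\emph{Step 2: the vectors determined by a rectangle.} Put
\[
\lambda_R:=2\ave{W}_R,\qquad R':=\{x\in R:W(x)\leq\lambda_R\},
\]
so that $|R'|\geq|R|/2$. If $\lambda_R=0$, then $\ave{f}_R=0$, and we discard $R$. The restriction of $\mu_{f,x}$ to $C_R$ is the same for all $x\in R$. Hence the finite set
\[
\Vs_R:=\big\{\mu_{f,x}(C):\ C\subset C_R\text{ is a box and }|\mu_{f,x}(C)|\geq\lambda_R/m\big\}
\]
does not depend on $x\in R$. Taking $x\in R'$, we see that its elements have norm at most $\lambda_R$. We claim that
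\begin{equation}\label{entropy}
Z_R:=\bigcup_{v\in\Vs_R}B(v)\quad\text{satisfies}\quad\omega(Z_R)\leq m^\kappa.
\end{equation}
Fix $x\in R'$, and take a grid of size at most $2q^2$ that $(\lambda_R/q)$-resolves $\mu_{f,x}$. By Lemma \ref{resolve}\eqref{res2}, every $v\in\Vs_R$ is within distance
\[
\frac{2k\lambda_R}{q}=\frac{\lambda_R}{md^2}\leq\frac{|v|}{d^2}
\]
of the mass of a box of this grid. There are at most $(2q^2)^{2k}$ such boxes, so Lemma \ref{balls} proves \eqref{entropy}.

\emph{Step 3: averaging over the rectangle.} Let $x\in R'$, $C\in\Ls_R(x)$, and $v:=\mu_{f,x}(C)$. If $v\notin\Vs_R$, then $\rho_R(v)^2\leq\alpha_R\lambda_R^2/m^2$. If $v\in\Vs_R$, then $B(v)\subset Z_R$, and the triangle inequality gives
\[
\rho_R(v)^2\leq2\int_{B(v)}\rho_R(z)^2\,d\omega(z)+\frac{2\alpha_R\lambda_R^2}{d^2}.
\]
From \eqref{decomp} and the Cauchy--Schwarz inequality, we get
\[
\rho_R(\ave{f}_R)^2\lesssim L\int_{Z_R}\rho_R(z)^2\,n_z(x)\,d\omega(z)+\frac{L^2\alpha_R\lambda_R^2}{m^2},\qquad x\in R'.
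\]
Averaging over $R'$, we may replace $n_z(x)$ by $\ave{n_z}_R$.

Let $\varepsilon:=1/\log_2m$ and $\eta:=m^{-\kappa-2}$. Every $s\geq0$ satisfies $s\leq\eta+\eta^{-\varepsilon}s^{1+\varepsilon}$, and $\eta^{-\varepsilon}=2^{\kappa+2}$. We use this with $s=\ave{n_z}_R$. Since $|z|\leq2\lambda_R$ on $Z_R$, \eqref{entropy} shows that
\[
\eta\int_{Z_R}\rho_R(z)^2\,d\omega(z)\leq\frac{4\alpha_R\lambda_R^2}{m^2}.
\]
Consequently,
\begin{equation}\label{key}
\rho_R(\ave{f}_R)^2\lesssim L\int_{\C^m}\rho_R(z)^2\ave{n_z}_R^{1+\varepsilon}\,d\omega(z)+\frac{L^2}{m^2}\,\alpha_R\ave{W}_R^2.
\end{equation}

\emph{Step 4: summation.} For each $z$, Lemma \ref{scalar} with $p=1+\varepsilon$ and \eqref{tests} give
\[
\sum_R\rho_R(z)^2\ave{n_z}_R^{1+\varepsilon}\lesssim\varepsilon^{-k}|z|^2\int n_z^{1+\varepsilon}\,dx\lesssim\varepsilon^{-k}|z|^2\int n_z\,dx,
\]
because $n_z^\varepsilon\leq2^\kappa$. Likewise, $\sum_R\alpha_R\ave{W}_R^2\lesssim m\|W\|_{L^2}^2$. Summing \eqref{key} over $R$ and using \eqref{nz} and \eqref{W}, we conclude that
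\[
\sum_R\rho_R(\ave{f}_R)^2\lesssim L^2\varepsilon^{-k}\|W\|_{L^2}^2\lesssim(\log m)^{9k}\|f\|_{L^2}^2.\qedhere
\]
\end{proof}

\subsection{The necessity of logarithmic growth}\label{ss:lower}

We use a one-parameter example built on the Hilbert matrix, of the kind found in \cite{Gold,NPTV}, and check that its tensor powers satisfy the condition on all open sets.

\begin{proof}[Proof of the lower bound in Theorem \ref{main}]
Let $h:=\lfloor m^{1/k}\rfloor$, and let $e_1,\ldots,e_h$ be the standard basis of $\C^h$. On $[0,1)^{n_i}$, let $r_t$ be the sign given by the $t$-th binary digit of the first coordinate, and let $\E_a$ average over the dyadic cubes of side $2^{-a}$. Put
\[
u_a:=\sum_{t=1}^a\frac{r_t\,e_t}{a+1-t}\quad(1\leq a\leq h),\qquad g:=h^{-1/2}\sum_{t=1}^hr_te_t.
\]
For a dyadic cube $Q$ of side $2^{-b}$ and $\xi\in\C^h$, orthogonality and Hilbert's inequality give
\[
\sum_{a\geq b}\big\langle|(\xi,u_a)|^2\big\rangle_Q
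=\sum_{a\geq b}\Big|\sum_{t\leq b}\frac{r_t|_Q\,\xi_t}{a+1-t}\Big|^2+\sum_{a>b}\sum_{b<t\leq a}\frac{|\xi_t|^2}{(a+1-t)^2}\leq\pi^2|\xi|^2.
\]
In one parameter, the packing condition passes from cubes to all sets, through maximal cubes. By Lemma \ref{scalar}, for scalar functions $\phi$,
\[
\sum_a\int|(\xi,u_a)|^2\,|\E_a\phi|^2\leq4\pi^2|\xi|^2\|\phi\|_{L^2}^2.
\]
Summing over an orthonormal basis of a Hilbert space $H$, we see that this also holds for $\xi\in\C^h\otimes H$, with $(\xi,u_a)\in H$ the partial inner product.

Let $U_{\va}(x):=u_{a_1}(x_1)\otimes\cdots\otimes u_{a_k}(x_k)\in\C^{h^k}\subset\C^m$. Applying the last inequality in one variable at a time, with the others fixed, we obtain
\[
\sum_{\va}\int|(\xi,U_{\va})|^2\,|\E_{\va}\phi|^2\leq(4\pi^2)^k|\xi|^2\|\phi\|_{L^2}^2.
\]
For dyadic rectangles $R$ in the unit cube of generation $\va\in\{1,\ldots,h\}^k$, let $A_R$ be $|R|$ times the constant value of $U_{\va}U_{\va}^*$ on $R$. Let $A_R:=0$ otherwise. Taking $\phi=\one_\Omega$ shows that $\|A\|_{\Carl}\leq(4\pi^2)^k$. The function $f:=g\otimes\cdots\otimes g$ has norm $1$, and
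\[
\sum_R\big(A_R\ave{f}_R,\ave{f}_R\big)=\bigg[\frac1h\sum_{a=1}^h\Big(\sum_{t=1}^a\frac1t\Big)^2\bigg]^k\gtrsim(\log m)^{2k}.\qedhere
\]
\end{proof}

\section{Paraproducts and Poisson integrals}\label{sec:app}

We now transfer Theorem \ref{main} to two classical operators, by standard arguments. From here on, $\Cm:=C_k(\log m)^{9k}$ denotes the upper bound in that theorem.

\subsection{Full paraproducts}

For each $R\in\D$, let $h_R$ be one of the tensor Haar functions on $R$ that have mean zero in every variable $x_i$. For a finitely nonzero family $b$ of $m\times m$ matrices, put
\[
\Pi_bf:=\sum_Rb_R\ave{f}_R\,h_R.
\]

\begin{corollary}\label{para}
For $1<p<\infty$, with a constant that depends only on $p$ and $\vn$,
\[
\|\Pi_bf\|_{L^p}\lesssim(\log m)^{9k/2}\,\|b\|_{\BMO}\,\|f\|_{L^p}.
\]
\end{corollary}

\begin{proof}
Assume that $\|b\|_{\BMO}=1$ and $f\in L^2\cap L^p$. Let $S$ be the tensor Haar square function. It satisfies $\|Sf\|_{L^p}\sim\|f\|_{L^p}$ for Hilbert space-valued functions, so it suffices to estimate
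\[
Tf:=S\Pi_bf=\Big(\sum_R|b_R\ave{f}_R|^2\frac{\one_R}{|R|}\Big)^{1/2}.
\]
For $g\geq0$, we apply Theorem \ref{main} to $f\one_{\{\M g>\lambda\}}$ and get
\[
\int(Tf)^2g\leq\int_0^\infty\sum_{R\subset\{\M g>\lambda\}}|b_R\ave{f}_R|^2\,d\lambda\leq\Cm\int|f|^2\,\M g.
\]
By duality, this settles the case $p\geq2$.

Let $p<2$, $\Omega:=\{Sf>\lambda\}$, and $\Omega^*:=\{\M\one_\Omega>1/2\}$. Let $f'$ be the part of the Haar expansion of $f$ over the rectangles $P$ with $|P\cap\Omega|\leq|P|/2$. Then $\|f'\|_{L^2}^2\leq2\int_{\Omega^c}(Sf)^2$. The other rectangles $P$ lie in $\Omega^*$, and a Haar function on $P$ has mean zero on $R$ unless $R\subset P$. So $Tf=Tf'$ outside $\Omega^*$, and
\[
|\{Tf>\Cm^{1/2}\lambda\}|\lesssim|\{Sf>\lambda\}|+\lambda^{-2}\int_{\{Sf\leq\lambda\}}(Sf)^2.
\]
Integrating against $\lambda^{p-1}\,d\lambda$ gives $\|Tf\|_{L^p}\lesssim\Cm^{1/2}\|Sf\|_{L^p}$.
\end{proof}

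\begin{remark}
The mixed paraproducts, also considered in \cite{Mena}, admit no such bound. Let $\vn=(1,1)$. For $R=I\times J\subset[0,1)^2$ with $|I|=2^{1-a}$, $|J|=2^{1-c}$, and $1\leq a,c\leq m$, put $b_R:=|R|^{1/2}e_ce_a^*$. Both $\{b_R\}$ and $\{b_R^*\}$ have BMO norm $\sqrt m$. The operator
\[
f\mapsto\sum_{R=I\times J}b_R\Big(\int f\cdot h_I\otimes\frac{\one_J}{|J|}\Big)\frac{\one_I}{|I|}\otimes h_J
\]
sends $\sum_ar_a(x_1)e_a$ to $m\sum_cr_c(x_2)e_c$. Its norm is thus at least $\sqrt m\,\|b\|_{\BMO}$.
\end{remark}

\subsection{Products of half-planes}

For $f\in L^2(\R^k;\C^m)$, let $u(x,t)$, with $x\in\R^k$ and $t\in(0,\infty)^k$, be its iterated Poisson integral. The next result is the matrix form of Chang's theorem. The averaging over random dyadic systems in its proof follows the idea of \cite{Pet}.

\begin{corollary}\label{poisson}
Let $\nu$ be a Borel measure on $\R^k\times(0,\infty)^k$ with values in the positive semidefinite $m\times m$ matrices. Suppose that, for all open $\Omega\subset\R^k$ of finite measure,
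\[
\nu\Big(\Big\{(x,t):\prod_{i=1}^k(x_i-t_i,x_i+t_i)\subset\Omega\Big\}\Big)\leq|\Omega|\,I_m.
\]
Then $\int(d\nu\,u,u)\lesssim(\log m)^{9k}\|f\|_{L^2}^2$.
\end{corollary}

\begin{proof}
The Poisson kernel $p(y)=\pi^{-1}(1+y^2)^{-1}$ satisfies $p(y)=\int_0^\infty p''(s)(s-|y|)_+\,ds$. Take a randomly translated dyadic system on $\R$, dilated by $2^\theta$ with $\theta$ uniform in $[0,1)$. Let $I_j=I_j(x,t)$ be its interval containing $x$ with $|I_j|/t\in[2^j,2^{j+1})$. This ratio has distribution $ds/(s\log2)$. Given the length, the expectation of $\one_{I_j}(y)/|I_j|$ is $(|I_j|-|x-y|)_+/|I_j|^2$. Therefore
\[
\frac1t\,p\Big(\frac{x-y}t\Big)=\sum_{j\in\Z}\E\Big[w\Big(\frac{|I_j|}t\Big)\frac{\one_{I_j}(y)}{|I_j|}\Big],\qquad w(s):=s^3p''(s)\log2,
\]
where $|w(s)|\lesssim\min\{s^3,s^{-1}\}$.

Use independent systems in the $k$ variables. Fix the systems and $j_1,\ldots,j_k$, and let $A_R$ be the $\nu$-measure of the set of $(x,t)$ with $\prod_iI_{j_i}(x_i,t_i)=R$. For such $(x,t)$, the rectangle $\prod_i(x_i-t_i,x_i+t_i)$ lies in the concentric dilate of $R$ by the factors $\sigma_i:=3\max\{1,2^{-j_i}\}$. By the $L^2$ bound for the non-dyadic strong maximal operator, the union of these dilates over $R\subset\Omega$ has measure $\lesssim|\Omega|\prod_i\sigma_i^2$. So $\|A\|_{\Carl}\lesssim\prod_i\sigma_i^2$. Minkowski's inequality and Theorem \ref{main}, for the chosen systems, now give
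\[
\Big(\int(d\nu\,u,u)\Big)^{1/2}\lesssim\Big(\sum_{j\in\Z}\min\{2^{3j},2^{-j}\}\max\{1,2^{-j}\}\Big)^k\,\Cm^{1/2}\|f\|_{L^2},
\]
and the series converges.
\end{proof}

\section{Matrix-valued product BMO}\label{sec:bmo}

Both parts of Theorem \ref{bmo} follow from an embedding for matrix-valued functions of bounded trace. To prove it, we need Junge's noncommutative Doob inequality \cite{Junge}, with the order of the constant found by Junge and Xu \cite{JX}; see also \cite[Section 7.2]{HJX}. We state it for matrix-valued functions, writing $\|F\|_q:=(\int\tr F^q)^{1/q}$ for $F\geq0$.

\begin{theorem}[\cite{Junge,JX}]\label{doob}
Let $1<q\leq2$, let $(\E_a)$ be the conditional expectations of a filtration, and let $F\geq0$ be a matrix-valued function with $\|F\|_q<\infty$. Then there is a function $F'$ such that $\E_aF\leq F'$ for all $a$ and $\|F'\|_q\leq C(q-1)^{-2}\|F\|_q$, where $C$ is absolute.
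\end{theorem}

\begin{proposition}\label{L1}
Let $\|A\|_{\Carl}\leq1$, and let $F$ be a function whose values are positive semidefinite $m\times m$ matrices of trace at most $1$. Then, for every measurable $\Omega$,
\[
\sum_{R\subset\Omega}\tr\big(A_R\ave{F}_R\big)\leq\exp\big(C_k\sqrt{\log m\,\log\log m}\big)\,|\Omega|.
\]
\end{proposition}

\begin{proof}
As in Section \ref{sec:model}, we may work in the finite model, with $\Omega$ a union of rectangles and $F=0$ outside $\Omega$.

\emph{Step 1: a majorant.} Let $q:=1+1/\log_2m$. Applying Theorem \ref{doob} in each variable in turn, we can dominate all the averages $\E_{\va}$ of a positive function by a single function, at the cost of a factor $K\sim(\log m)^{2k}$ in the norm. Starting from $F_0:=F$, let $F_{j+1}$ be such a majorant for $F_j$. As in Rubio de Francia's algorithm, put $G:=\sum_{j\geq0}(2K)^{-j}F_j$. Then
\[
F\leq G,\qquad\ave{G}_R\leq2KG\ \text{ on }R,\qquad\|G\|_q\leq2\|F\|_q\leq2|\Omega|^{1/q}.
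\]
By H\"older's inequality,
\begin{equation}\label{trG}
\int_\Omega\tr G\leq(m|\Omega|)^{1/q'}\|G\|_q\leq4|\Omega|.
\end{equation}

\emph{Step 2: a recursion over spectral levels.} For $s>0$, the function $\psi_s(y):=y/(y+s)$ is operator monotone and operator concave on $[0,\infty)$. Fix $R$, and put $B:=\ave{G}_R$ and $Y_s:=\ave{\psi_s(G)}_R$. Then
\begin{equation}\label{sandwich}
(2K)^{-1}\psi_s(B)\leq Y_s\leq\psi_s(B).
\end{equation}
We claim that, for every $L\geq1$,
\begin{equation}\label{rec}
s\,\psi_s(B)\leq6K\Big[\frac sL\,\psi_{s/L}(B)+Ls\,Y_s^2\Big].
\end{equation}
Let $e\in\C^m$, and put $X:=s(Y_se,e)$ and $H:=\frac sL(\psi_{s/L}(B)e,e)$. Write $e=e'+e''$, where $e''$ is the component in the spectral subspace of $B$ for $[0,s/L]$. For $y>s/L$, we have $\psi_{s/L}(y)\geq1/2$. For $y\leq s/L$, we have $s\psi_s(y)\leq y\leq2\frac sL\psi_{s/L}(y)$. Together with the upper bound in \eqref{sandwich}, these give
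\[
s|e'|^2\leq2LH,\qquad s(Y_se'',e'')\leq2H.
\]
By the Cauchy--Schwarz inequality,
\[
X\leq s|Y_se|\,|e'|+\sqrt{2HX}\leq Ls|Y_se|^2+\frac H2+\frac X2+H.
\]
Thus $X\leq2Ls|Y_se|^2+3H$, and the lower bound in \eqref{sandwich} proves \eqref{rec}.

\emph{Step 3: iteration.} Let $J$ be a positive integer, $L:=m^{1/J}$, and $s_j:=L^{-j}$. Since $\ave{F}_R\leq I_m$ and $\ave{F}_R\leq B$, we have $\ave{F}_R\leq2\psi_1(\ave{F}_R)\leq2\psi_1(B)$. Using \eqref{rec} $J$ times, we obtain
\[
\ave{F}_R\leq2(6K)^J\Big[\frac{I_m}m+L\sum_{j=0}^{J-1}s_j\,\ave{\psi_{s_j}(G)}_R^2\Big].
\]
Apply Theorem \ref{main} to each column of $\one_\Omega\psi_s(G)$. Since $s\psi_s(y)^2\leq y$, \eqref{trG} yields
\[
s\sum_{R\subset\Omega}\tr\big(A_R\ave{\psi_s(G)}_R^2\big)\leq\Cm\int_\Omega s\tr\big(\psi_s(G)^2\big)\leq4\Cm|\Omega|.
\]
Also $\sum_{R\subset\Omega}\tr A_R\leq m|\Omega|$. Altogether,
\[
\sum_{R\subset\Omega}\tr\big(A_R\ave{F}_R\big)\leq2(6K)^J\big(1+4J\,m^{1/J}\,\Cm\big)|\Omega|.
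\]
It remains to choose $J:=\lceil(\log m/\log\log m)^{1/2}\rceil$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bmo}]
\eqref{JN}: We may assume that $A$ is finitely nonzero. Let $F(x)$ be the rank one projection onto a top eigenvector of $\sum_{R\subset\Omega}A_R\one_R(x)/|R|$. The integral in question equals $\sum_{R\subset\Omega}\tr(A_R\ave{F}_R)$, and Proposition \ref{L1} applies.

\eqref{dual}: For the first inequality, take a unit vector $e$ and a finite family $\mathscr U$ of rectangles with union $\Omega$. Put $t_R:=b_Ree^*$ for $R\in\mathscr U$, and $t_R:=0$ otherwise. The pairing equals $\sigma:=\sum_{R\in\mathscr U}|b_Re|^2$, while $\|t\|_{H^1}\leq|\Omega|^{1/2}\sigma^{1/2}$. The inequality follows from \eqref{families}.

For the second inequality, let $A_R:=b_R^*b_R$ with $\|A\|_{\Carl}=1$. All sums below are over the rectangles with $t_R\neq0$, whose union we denote by $E$. For $\delta>0$, put
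\[
S:=\Big(\sum_Rt_R^*t_R\frac{\one_R}{|R|}\Big)^{1/2},\qquad G:=S+\delta\one_EI_m,\qquad B_R:=\ave{G^{-1}}_R^{-1}.
\]
Apply the Cauchy--Schwarz inequality to $b_RB_R^{1/2}$ and $t_RB_R^{-1/2}$. This gives
\begin{equation}\label{CS}
\Big|\sum_R\tr(b_R^*t_R)\Big|^2\leq\sum_R\tr(A_RB_R)\cdot\int_E\tr(S^2G^{-1})\leq\|t\|_{H^1}\sum_R\tr(A_RB_R).
\end{equation}
Let $g:=\tr G$. For each $R$, let $l$ be the least integer such that $R':=R\cap\{g\leq2^l\}$ has measure at least $|R|/2$. Then
\[
R\subset\Omega_l:=\big\{\M\one_{\{g>2^{l-1}\}}>1/2\big\}.
\]
Since inversion is operator convex, $\ave{G^{-1}}_R\geq\frac12\ave{G^{-1}}_{R'}\geq\frac12\ave{G}_{R'}^{-1}$. Hence $B_R\leq4\ave{G\one_{\{g\leq2^l\}}}_R$. We apply Proposition \ref{L1} to $2^{-l}G\one_{\{g\leq2^l\}}$ and $\Omega_l$ for each $l$, and obtain
\[
\sum_R\tr(A_RB_R)\lesssim\Lambda\sum_{l\in\Z}2^l|\Omega_l|\lesssim\Lambda\int g=\Lambda\big(\|t\|_{H^1}+\delta m|E|\big).
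\]
Inserting this into \eqref{CS}, letting $\delta\to0$, and enlarging $C_k$ completes the proof.
\end{proof}

\end{document}
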